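# New upper and lower bounds for the dimensional constant in one-third stability of Brenier maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $C_d$ be the best constant in $\|T_\mu-T_\nu\|_{L^2(\rho)}\le C_d\,W_2(\mu,\nu)^{1/3}$, for isotropic log-concave sources $\rho$ on $\mathbb R^d$ and targets in the unit ball. Wang and Wang proved $d^{1/3}\lesssim C_d\lesssim d^{2/3}$ and left the optimal power open. We show that neither endpoint is optimal:
$$\tfrac15\,d^{7/18}\le C_d\le C\,d^{5/12}(\log d)^{1/6}.$$

## 1. Introduction

Throughout, $d\ge2$, and $C,c$ denote positive universal constants. We write $T_\mu$ for the Brenier map from the source $\rho=f\,dx$ to $\mu$, and $P(h)=|Dh|(\mathbb R^d)$ for the total variation of a function $h$.

### Known results

For bounded targets, the sharp Hölder exponent $1/3$ was obtained by OpenAI [O] for uniform sources on convex bodies. It was extended by Letrouit and Manole [LM] to log-concave sources on convex bodies, and by Ruan [R] to strongly log-concave sources. Wang and Wang [WW1, Corollary 5] treated all isotropic log-concave sources. For targets in a ball of radius $R$, they proved
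$$\|T_\mu-T_\nu\|_{L^2(\rho)}\le C\big(d\,P(f)\big)^{1/3}R^{2/3}W_2(\mu,\nu)^{1/3}.$$
With explicit constants and their Proposition 7, this gives
$$6^{-1/3}d^{1/3}\le C_d\le 17\,d^{2/3}.$$
To my knowledge these are the best previous bounds on $C_d$. For sources supported in a ball of radius $C\sqrt d$, such as the cube, [LM, Theorem 1.4] and the interpolation inequality of [R] give the smaller constant $Cd^{1/2}$.

All these upper bounds come from a linear $L^2$ stability estimate for the potentials, followed by a reverse Poincaré inequality in the manner of Delalande and Mérigot [DM]. Han and Zhu [HZ] characterize the best unweighted constant in the potential estimate.

### New results

**Theorem A.** *Let $\rho=f\,dx$ be isotropic and log-concave on $\mathbb R^d$, and let $\mu,\nu$ be supported in a common ball of radius $R$. Then*
$$\|T_\mu-T_\nu\|_{L^2(\rho)}^3\le C\,P(f)\,d^{1/4}\sqrt{\log d}\;R^2\,W_2(\mu,\nu).$$
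*Since $P(f)\le12d$, it follows that*
$$\|T_\mu-T_\nu\|_{L^2(\rho)}\le C\,d^{5/12}(\log d)^{1/6}R^{2/3}W_2(\mu,\nu)^{1/3}.$$

**Theorem B.** *For every $d\ge2$, $C_d\ge\frac15d^{7/18}$. The bound already holds for the uniform source on a cube and finitely supported targets.*

The gap between the exponents thus falls from $1/3$ to $1/36$. Theorem A also improves the bound $Cd^{1/2}$ for the cube. The exact exponent, which lies between $7/18\approx0.389$ and $5/12\approx0.417$, is not determined here.

Theorem B rests on a geometric construction. A *cut partition* of a convex body is obtained by finitely many steps, each of which splits one current piece in two by a hyperplane.

**Theorem C.** *For $n\ge1$ and $0<\epsilon<1$, there is a cut partition of $[0,1]^n$ in which the cells that are rectangular boxes with an edge longer than $\frac12(\epsilon n)^{1/6}$ have total volume at least $1-\epsilon$.*

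Such boxes can be cut further into needles of the same length. Theorem C therefore rules out the possibility, raised by Lee and Vempala [LV, §3.3], that every needle decomposition of an isotropic body has a constant fraction of needles with bounded variance.

### Method

For Theorem A we move the target along a geodesic. We compare the Kantorovich dual problem with a version that penalizes deviation from the initial potential. The derivative of the difference of their values is controlled by the displacement between corresponding cells. A Brunn–Minkowski argument bounds the squared displacement by the integral of $\big||x|^2-d\big|$ against a measure of small mass. That measure could a priori live far from the sphere of radius $\sqrt d$, and the main step is to exclude this with a barrier function. The potential estimate of [WW1] is used only for this localization, so its constant enters only through a logarithm.

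## 2. Tools

Write $f=e^{-V}/Z$ with $V$ convex and $\min V=0$. Put
$$r(x)=\big||x|-\sqrt d\big|,\qquad F(x)=|x|^2-d,\qquad \Lambda=\sqrt d\,\log d .$$
Let $\mathcal C$ be the set of convex $1$-Lipschitz functions on $\mathbb R^d$.

Besides Brenier's theorem and Kantorovich duality, we use the following results. In the first three, $\rho$ is isotropic and log-concave.

**(Q1)** [WW1, Theorem 1]. For convex Lipschitz $\phi,\psi$,
$$\min_{a\in\mathbb R}\Big\|\frac{\phi-\psi-a}{4d+V}\Big\|_{L^2(\rho)}\le3\sqrt e\;W_2\big((\nabla\phi)_\#\rho,(\nabla\psi)_\#\rho\big).$$

**(Q2)** [WW1, Proposition 4 and its proof in Appendix A]. We have $P(f)\le12d$, and $V\le3d$ on $\overline B(0,1/3)$.

**(Q3)** The Poincaré constant of $\rho$ is bounded by a universal constant. This is the Kannan–Lovász–Simonovits conjecture, proved in 2026; see [BKL, Theorem 1.1] and [BK]. By the Gromov–Milman concentration inequality [GM] applied to $|x|$, there is a universal $c_0>0$ with $\int e^{c_0r}d\rho\le C$.

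**(Q4)** [Mc, §4]. If the gradient $\Theta$ of a convex function pushes $h_0\,dx$ to $h_1\,dx$, then $h_0=(h_1\circ\Theta)\det D\Theta$ holds $h_0$-almost everywhere. Here $D\Theta\succeq0$ is the Alexandrov derivative.

### Reductions

In Theorem A we may translate and dilate the targets into the unit ball. The assertion becomes an inequality for two functions $\phi_0,\phi_1\in\mathcal C$ and the laws of their gradients.

Replace $X\sim\rho$ by $(X+\epsilon G)/\sqrt{1+\epsilon^2}$, where $G$ is an independent standard Gaussian vector. The new densities are isotropic, log-concave, smooth and positive. They converge to $f$ in $L^1$ and have total variation at most $\sqrt{1+\epsilon^2}\,P(f)$. Next, approximate $\phi_0,\phi_1$ locally uniformly by maxima of finitely many supporting affine functions. The gradients then converge almost everywhere.

Since all gradients are bounded, the inequality passes to both limits. In Sections 2–4 we therefore assume that **$V$ is smooth and finite, and $\mu,\nu$ are finitely supported in the unit ball.**

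### Estimates for convex functions

Part (a) of the next lemma is the truncation estimate used in [R, WW1]. Part (c) is a form of the coercivity of the duality gap from [Me, WW2].

**Lemma 1.** *Let $\phi,\psi\in\mathcal C$, $s>0$ and $0\le h\in W^{1,1}(\mathbb R^d)$. Then:*

(a) $\displaystyle\int_{\{|\phi-\psi|<s\}}|\nabla\phi-\nabla\psi|^2h\,dx\le4sP(h)$.

(b) $\displaystyle\int\big[\phi(x+se_j)+\phi(x-se_j)-2\phi(x)\big]h\,dx\le s^2P(h)$ *for each $j$.*

(c) $\displaystyle\int|\nabla\phi-\nabla\psi|^2d\rho\le4sP(f)+\frac2s\int\big[\phi(x)+\phi^*(\nabla\psi(x))-x\cdot\nabla\psi(x)\big]d\rho$.

*Proof.* (a) By mollification and Fatou's lemma, we may assume that $\phi,\psi$ are smooth with bounded Hessians. Let $w=\phi-\psi$, and let $w_s$ be its truncation to $[-s,s]$. The left side equals
$$-\int w_s\,(h\Delta w+\nabla w\cdot\nabla h)\le s\int h\,(\Delta\phi+\Delta\psi)+2sP(h).$$
Moreover $\int h\Delta\phi=-\int\nabla h\cdot\nabla\phi\le P(h)$, and likewise for $\psi$.

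(b) The integral equals $\int[\phi(x+se_j)-\phi(x)]\,[h(x)-h(x+se_j)]\,dx$, which is at most $s\cdot sP(h)$.

(c) Let $G$ be the closed set of points $x$ where $\phi$ is differentiable and
$$\phi(x+z)\le\phi(x)+\nabla\phi(x)\cdot z+|z|^2/(2s)\quad\text{for all }z.$$
Taking $z=s(y-\nabla\phi(x))$ gives
$$\phi(x)+\phi^*(y)-x\cdot y\ge\tfrac s2|y-\nabla\phi(x)|^2\qquad(x\in G,\ y\in\mathbb R^d).\tag{1}$$
It therefore suffices to prove $\rho(G^c)\le sP(f)$.

For $x,x'\in G$, add (1) at $(x,\nabla\phi(x'))$ and at $(x',\nabla\phi(x))$. This gives
$$(x-x')\cdot(\nabla\phi(x)-\nabla\phi(x'))\ge s|\nabla\phi(x)-\nabla\phi(x')|^2,$$
so $\mathrm{id}-s\nabla\phi$ is $1$-Lipschitz on $G$. For any $a\in\mathbb R^d$, a maximizer $x$ of $\phi-|\cdot-a|^2/(2s)$ lies in $G$ and satisfies $x-s\nabla\phi(x)=a$. In particular $|x-a|\le s$.

Hence, for a convex body $D$, the image of $D\cap G$ under $\mathrm{id}-s\nabla\phi$ contains the inner parallel set $D_{-s}=\{a:\overline B(a,s)\subset D\}$. A $1$-Lipschitz map does not increase volume, so
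$$|D\setminus G|\le|D\setminus D_{-s}|\le s\operatorname{Per}(D).$$
Integrate this over the level sets $D=\{f\ge t\}$ and use the coarea formula. ∎

### A weight

Set $c_1=c_0/20$ and
$$u=\exp\Big(c_1r+\frac V{10d}\Big)\ge1.$$
Since $|F|\le r(r+2\sqrt d)$, we have
$$4d+V\le10d\,u,\qquad |F|\le C\,(\log u)\,(\sqrt d+\log u).\tag{2}$$

**Lemma 2.** *The function $h=u^5f$ lies in $W^{1,1}$, and $P(h)\le Cd$.*

*Proof.* Let $V(x_0)=0$ and $\tau=1-1/d$. Convexity gives $V(x_0+\tau(x-x_0))\le\tau V(x)$, so $\int e^{V/d}d\rho\le\tau^{-d}\le4$. By Cauchy–Schwarz and (Q3), $\int h\le C$ and $\int|x|h\le C\sqrt d$.

We have $\nabla h=(5c_1\nabla r-\kappa\nabla V)h$ with $\kappa=1-\frac1{2d}$. On any ball $B$ centred at the origin, $\int_B\operatorname{div}(xh)\ge0$. Therefore
$$\kappa\int_B(x\cdot\nabla V)\,h\le\int(d+5c_1|x|)\,h\le Cd.$$
For $|z|\le1/3$, convexity and (Q2) give $(z-x)\cdot\nabla V(x)\le3d$. Thus $|\nabla V|\le3\,x\cdot\nabla V+9d$. It follows that $\int|\nabla V|h\le Cd$, and the lemma follows. ∎

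## 3. Two partitions with the same slopes

Let $y_1,\dots,y_N$ be distinct, and put
$$\phi(x)=\max_i(y_i\cdot x-c_i),\qquad\tilde\phi(x)=\max_i(y_i\cdot x-\tilde c_i).$$
Let $A_i$ and $\tilde A_i$ be the open cells on which $i$ is the unique maximizer. Assume that, for a Borel function $g$ with $|g|\le1/10$,
$$\rho(A_i)=\int_{\tilde A_i}(1+g)\,d\rho>0\qquad\text{for all }i.\tag{3}$$

Let $\Theta_i$ be the Brenier map from $\rho|_{A_i}$ to $(1+g)\rho|_{\tilde A_i}$. Take $X\sim\rho$, let $I$ be the index with $X\in A_I$, and set
$$\tilde X=\Theta_I(X),\qquad M=\tfrac12(X+\tilde X),\qquad k=(1+g(\tilde X))^{-1/2}.$$
Then $\tilde X\sim(1+g)\rho$ and $|1-k|\le|g(\tilde X)|\le1/10$.

The next lemma is McCann's transport proof of the Prékopa–Leindler inequality, applied cell by cell.

**Lemma 3.** *For every Borel function $\Phi\ge0$, $\ \mathbb E[k\,\Phi(M)]\le\int\Phi\,d\rho$.*

*Proof.* The map $M_i=(\mathrm{id}+\Theta_i)/2$ is injective, and $\det DM_i\ge\sqrt{\det D\Theta_i}$. By log-concavity and (Q4), almost everywhere on $A_i$,
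$$(f\circ M_i)\det DM_i\ge\big(f\cdot(f\circ\Theta_i)\det D\Theta_i\big)^{1/2}=f\cdot(1+g\circ\Theta_i)^{-1/2}.$$
The area formula gives $\mathbb E[k\,\Phi(M)\mathbf 1_{I=i}]\le\int_{(A_i+\tilde A_i)/2}\Phi\,d\rho$. The sets $(A_i+\tilde A_i)/2$ are disjoint, because on the $i$-th one, $i$ is the unique maximizer of $j\mapsto y_j\cdot x-(c_j+\tilde c_j)/2$. Sum over $i$. ∎

Define measures $\eta$ and $\xi$ by
$$\int\Phi\,d\eta=\int\Phi\,d\rho-\mathbb E[k\,\Phi(M)],\qquad\int\Phi\,d\xi=\int\Phi\,d\eta+\mathbb E\big[|1-k|\,\Phi(X)\big].$$
By Lemma 3, $0\le\eta\le\xi\le2\rho$. Since $\mathbb E\,\Phi(X)=\mathbb E[k^2\Phi(\tilde X)]=\int\Phi\,d\rho$, every $\Phi\in L^1(\rho)$ satisfies
$$\int\Phi\,d\eta=\mathbb E\big[\tfrac12\Phi(X)+\tfrac12k^2\Phi(\tilde X)-k\,\Phi(M)\big].\tag{4}$$

Part (a) below tests (4) against $|x|^2$. This link between thin-shell bounds and Brunn–Minkowski stability goes back to Eldan and Klartag [EK]. Part (b) will locate $\xi$.

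**Lemma 4.** (a) $\displaystyle\mathbb E|X-\tilde X|^2\le5\int|F|\,d\xi+5\int|F||g|\,d\rho.$

(b) *Let $\chi\in\mathcal C$ and $S>0$. Put $\Psi=\phi-\chi$ and $\Phi=(1+\Psi_+/S)^{1/2}$. Then*
$$\int\Phi\,d\xi\le6\int|g|\,\Phi\,d\rho+\frac2S\Big(\int(\phi-\tilde\phi)\,g\,d\rho+\int\Psi_-\,d\rho\Big).$$

*Proof.* (a) Insert $F(M)=\frac12F(X)+\frac12F(\tilde X)-\frac14|X-\tilde X|^2$ into (4):
$$\tfrac14\mathbb E\big[k|X-\tilde X|^2\big]=\int F\,d\eta-\tfrac12\mathbb E[(1-k)F(X)]+\tfrac12\mathbb E[k(1-k)F(\tilde X)].$$
The right side is at most $\int|F|\,d\xi+\int|F||g|\,d\rho$, and $k\ge9/10$.

(b) Let $\gamma=\frac12\phi(X)+\frac12\phi(\tilde X)-\phi(M)\ge0$. We have $\phi(M)\ge y_I\cdot M-c_I$ and $(\phi-\tilde\phi)(X)\le\tilde c_I-c_I$. Hence
$$2\gamma\le\phi(\tilde X)-y_I\cdot\tilde X+c_I=(\phi-\tilde\phi)(\tilde X)+c_I-\tilde c_I\le(\phi-\tilde\phi)(\tilde X)-(\phi-\tilde\phi)(X).$$
Taking expectations,
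$$0\le2\,\mathbb E\gamma\le\int(\phi-\tilde\phi)\,g\,d\rho.\tag{5}$$

Put $a=\Phi(X)$, $b=\Phi(\tilde X)$ and $\gamma'=\gamma+\frac12\Psi_-(X)+\frac12\Psi_-(\tilde X)$. Convexity of $\chi$ gives
$$\Psi_+(M)\ge\tfrac12\Psi_+(X)+\tfrac12\Psi_+(\tilde X)-\gamma'.$$
Since $\Phi\ge1$, this implies
$$\Phi(M)+\gamma'/S\ge\sqrt{(a^2+b^2)/2}.$$

Let $\delta=|1-k|$ and $\alpha=(1+2\delta)/k$. Then $1\le\alpha\le1+\frac{10}3\delta\le\frac43$, so
$$\beta:=\sqrt{2-\alpha^2}\ge2-\alpha^2\ge1-8\delta\ge k-9\delta.$$
By Cauchy–Schwarz,
$$k\sqrt{(a^2+b^2)/2}\ge\tfrac k2(\alpha a+\beta b)\ge\big(\tfrac12+\delta\big)a+\big(\tfrac12k^2-5\delta\big)b.$$
Combining these bounds,
$$\tfrac12a+\tfrac12k^2b-k\,\Phi(M)+\delta a\le5\delta b+k\gamma'/S.$$
By (4), the left side has expectation $\int\Phi\,d\xi$. On the right side use (5), $\delta\le|g(\tilde X)|$, $k\le1.1$ and $1+g\le1.1$. ∎

## 4. Proof of Theorem A

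Put $W=W_2(\mu,\nu)$ and $m=\|T_\mu-T_\nu\|_{L^2(\rho)}^2$. We must prove
$$m^{3/2}\le C\,P(f)\sqrt\Lambda\;W.\tag{6}$$
A one-dimensional marginal density of $\rho$ has variance one, so its supremum is at least $12^{-1/2}$. Thus $P(f)\ge c$, and we may assume $W^2<m^3$.

Write an optimal coupling of $\mu$ and $\nu$ as $\sum_ip_i\delta_{(y_i,\,y_i+v_i)}$, with distinct pairs and $p_i>0$. Set $y_i(t)=y_i+tv_i$. By monotonicity of the coupling, the points $y_i(t)$ are distinct for $0<t<1$. Let $\phi_t\in\mathcal C$ be a Brenier potential from $\rho$ to $\sum_ip_i\delta_{y_i(t)}$.

By (Q1) and (2), we can choose the additive constants so that $\|(\phi_t-\phi_0)/u\|_{L^2(\rho)}\le50\,dW$. Put
$$w=\phi_1-\phi_0,\qquad\omega_t=|\phi_t-\phi_0|+|w|.$$
By Lemma 2 there is a universal $C_0\ge100$ such that $K=C_0d$ satisfies
$$P(u^5f)\le K,\qquad\int\omega_t^2\,u^{-2}\,d\rho\le K^2m^3\quad(0\le t\le1).\tag{7}$$
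The powers of $K$ below will enter the final estimate only through $\log K\le C\log d$.

### Step 1. A set carrying half of $m$

Let $\Omega$ be the set of points where $\phi_0$ and $\phi_1$ are differentiable, $|\nabla w|\ge K^{-4}$, and $u\le K^2$. We claim that
$$\int_\Omega|\nabla w|^2d\rho\ge m/2.\tag{8}$$

Split space into the sets $\{2^j\le u<2^{j+1}\}$, $j\ge0$, and apply Lemma 1(a) with $h=u^5f$. For every $\tau>0$,
$$\int_{\{|w|<\tau u\}}|\nabla w|^2u^2\,d\rho\le\sum_{j\ge0}2^{-3j}\cdot4\cdot2^{j+1}\tau K\le11K\tau.\tag{9}$$
Also, (7) gives $\rho(|w|\ge\tau u)\le K^2m^3/\tau^2$.

On $\{|\nabla w|<K^{-4}\}$, use these two bounds with $\tau=m/K^2$. The integral of $|\nabla w|^2$ over this set is at most $11m/K+m/K^2$.

On $\{u>K^2\}$, use them with $\tau=K^2m$, together with $|\nabla w|\le2$. The integral is at most $11m/K+4m/K^2$. The total is less than $m/2$, which proves (8).

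Define $\theta=\frac1{40}|\nabla w|^2\mathbf 1_\Omega$. By (2), (7) and Cauchy–Schwarz,
$$0\le\theta\le\tfrac1{10},\qquad\int\theta\,d\rho\le m,\qquad\int\theta\,\omega_t\,d\rho\le K^3m^2,\qquad\int\theta|F|\,d\rho\le C\Lambda m.\tag{10}$$

### Step 2. The barrier

For $z\in\Omega$, let $a_z$ and $b_z$ be the affine functions tangent to $\phi_0$ and $\phi_1$ at $z$. Define
$$\chi=\sup_{z\in\Omega}\frac{a_z+b_z}2,\qquad\bar\phi=\max(\phi_0,\phi_1),\qquad\bar\Psi=\bar\phi-\chi,\qquad\Psi_t=\phi_t-\chi.$$
Then $\chi\in\mathcal C$, and $\chi\le(\phi_0+\phi_1)/2$ with equality on $\Omega$. Consequently
$$\bar\Psi\ge0,\qquad\Psi_t\ge\bar\Psi-\omega_t,\qquad|\Psi_t|\le\omega_t\ \text{ on }\Omega.\tag{11}$$

We show that the sublevel sets of $\bar\Psi$ are small. Suppose $\bar\Psi(x)<\tau$. Then $a_z(x)+b_z(x)>2\bar\phi(x)-2\tau$ for some $z\in\Omega$. The slopes of $a_z$ and $b_z$ differ by at least $K^{-4}/\sqrt d\ge K^{-5}$ in some coordinate $j$. Both functions lie below $\bar\phi$, so with $s=3K^5\tau$,
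$$\bar\phi(x+se_j)+\bar\phi(x-se_j)-2\bar\phi(x)\ge sK^{-5}-2\tau=\tau.$$
These second differences are nonnegative everywhere. Lemma 1(b), summed over $j$, gives
$$\int_{\{\bar\Psi<\tau\}}u^5\,d\rho\le\frac{d\,s^2K}\tau\le K^{12}\tau.$$
Splitting dyadically in $u$ as before,
$$\int_{\{\bar\Psi<\tau u^2\}}u^2\,d\rho\le\sum_{j\ge0}2^{-3j}K^{12}4^{j+1}\tau=8K^{12}\tau.\tag{12}$$

By (11),
$$\{\Psi_t<\tau\}\subset\{\bar\Psi<2\tau u^2\}\cup\{\omega_t>\tau u^2\}$$
and
$$(\Psi_t)_-\le\omega_t\mathbf 1_{\{\bar\Psi<\omega_t\}}\le\frac{\omega_t^2}{mu^2}+mu^2\,\mathbf 1_{\{\bar\Psi<mu^2\}}.$$
Also $\int_{\{\omega_t>\tau u^2\}}u^2d\rho\le K^2m^3/\tau^2$ by (7). Together with (7) and (12), these give
$$\int_{\{\Psi_t<\tau\}}u^2\,d\rho\le K^{13}\tau\quad(\tau\ge m),\qquad\int(\Psi_t)_-\,d\rho\le K^{13}m^2.\tag{13}$$

### Step 3. A penalized dual problem

From now on let $s=m/(64P(f))$ and $q(a)=\sqrt{s^2+a^2}-s$. For $c\in\mathbb R^N$ set $\phi_{t,c}(x)=\max_i(y_i(t)\cdot x-c_i)$, and define
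$$J(t,c)=\int\phi_{t,c}\,d\rho+\sum_ip_ic_i,\qquad\tilde J(t,c)=J(t,c)+\int\theta\,q(\phi_{t,c}-\phi_0)\,d\rho,$$
$$\Delta(t)=\min_c\tilde J(t,c)-\min_cJ(t,c).$$

By duality, $\min_cJ(t,c)=\int x\cdot\nabla\phi_t\,d\rho$. It is attained at $c_i=\phi_t^*(y_i(t))$, where $\phi_{t,c}=\phi_t$. In particular $\Delta(0)=0$.

The minimum of $\tilde J$ is also attained. Indeed $|\phi_{t,c}(x)+\min_ic_i|\le|x|$, so $J$ controls the differences $c_j-\min_ic_i$, and the penalty controls $|\min_ic_i|$.

Both $J$ and $\tilde J$ are Lipschitz in $t$, uniformly in $c$. Hence both minimum values are Lipschitz on $[0,1]$.

Fix $t\in(0,1)$ at which both minimum values are differentiable. Let $\tilde c$ minimize $\tilde J(t,\cdot)$, and put
$$\tilde\phi=\phi_{t,\tilde c},\qquad g=\theta\,q'(\tilde\phi-\phi_0).$$
Then $|g|\le\theta$ and $g\,(\tilde\phi-\phi_0)\ge0$.

The slopes $y_i(t)$ are distinct, so ties in the maximum occur on a null set and we may differentiate under the integral sign. The equations $\partial_{c_i}\tilde J=0$ read $\int_{\tilde A_i}(1+g)\,d\rho=p_i$. Thus (3) holds for the pair $\phi_t,\tilde\phi$. Let $X,\tilde X,I,\xi$ be as in Section 3.

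The derivative of each minimum value equals the partial derivative in $t$ at a minimizer. Therefore
$$\Delta'(t)=\mathbb E\big[v_I\cdot(\tilde X-X)\big]\le W\,\big(\mathbb E|X-\tilde X|^2\big)^{1/2}.\tag{14}$$

### Step 4. The displacement

Take $S=K^{13}m$ and $\Phi=(1+(\Psi_t)_+/S)^{1/2}$. By (10), (11) and the sign of $g$,
$$\int|g|\,\Phi\,d\rho\le\int\theta\,(1+\omega_t/S)\,d\rho\le2m,$$
$$\int(\phi_t-\tilde\phi)\,g\,d\rho\le\int(\phi_t-\phi_0)\,g\,d\rho\le K^3m^2.$$
Lemma 4(b) and (13) now give
$$\int\Phi\,d\xi\le16m.\tag{15}$$
Splitting into the sets $\{2^j\le\Phi^2<2^{j+1}\}$ and using (13) again,
$$\int u^2\Phi^{-4}\,d\rho\le\sum_{j\ge0}4^{-j}K^{13}2^{j+1}S=4K^{26}m.\tag{16}$$

We also have the pointwise bound
$$|F|\le C\Lambda\,\big(\Phi+K^{-26}u^2\Phi^{-4}\big).\tag{17}$$
Indeed, if $u\le K^{26}\Phi^4$, then $\log u\le C(\log d)\,\Phi^{1/2}$, and (2) gives $|F|\le C\Lambda\Phi$. Otherwise (2) gives $|F|\le C\sqrt d\,u\le C\sqrt d\,K^{-26}u^2\Phi^{-4}$.

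Since $\xi\le2\rho$, estimates (15)–(17) yield $\int|F|\,d\xi\le C\Lambda m$. Lemma 4(a) and (10) then give $\mathbb E|X-\tilde X|^2\le C\Lambda m$. Integrating (14) over $t$,
$$\Delta(1)\le CW\sqrt{\Lambda m}.\tag{18}$$

### Step 5. Conclusion

Now let $\tilde c$ minimize $\tilde J(1,\cdot)$, and put $\tilde\phi=\phi_{1,\tilde c}\in\mathcal C$. Then $\Delta(1)$ is the sum of two nonnegative terms:
$$\Delta(1)=\Big[J(1,\tilde c)-\int x\cdot\nabla\phi_1\,d\rho\Big]+\int\theta\,q(\tilde\phi-\phi_0)\,d\rho.$$
Since $\tilde\phi^*(y_i(1))\le\tilde c_i$, Lemma 1(c) gives
$$\int|\nabla\tilde\phi-\nabla\phi_1|^2d\rho\le4sP(f)+2\Delta(1)/s.$$
Combining this with Lemma 1(a) for the pair $\tilde\phi,\phi_0$,
$$\int_{\{|\tilde\phi-\phi_0|<s\}}|\nabla w|^2d\rho\le16sP(f)+4\Delta(1)/s.$$
Since $q(a)\ge2s/5$ for $|a|\ge s$, the penalty term gives
$$\int_{\Omega\cap\{|\tilde\phi-\phi_0|\ge s\}}|\nabla w|^2d\rho\le100\,\Delta(1)/s.$$
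By (8) and the choice of $s$, we get $m/2\le m/4+104\,\Delta(1)/s$. Hence $m^2\le CP(f)\Delta(1)$, and (18) proves (6). ∎

## 5. Proof of Theorem C

Cutting a unit square into chords parallel to a diagonal replaces two edges of length $1$ by one edge of random length $\ell$, with $\mathbb E\,\ell^6=2$. The sum of sixth powers is thus conserved on average. We iterate this operation, always merging edges of nearly equal length.

Put $L=\frac12(\epsilon n)^{1/6}$. If $L<1$, the trivial partition works, so assume $L\ge1$. Define
$$G(\ell)=\ell^6+\ell^8/L^2,$$
and partition $(0,L]$ into the *bins* $\big(\frac{4L}{j+1},\frac{4L}j\big]$, $j\ge4$.

**Lemma 5.** *Let $a,b$ lie in the same bin. An $a\times b$ rectangle has a cut partition into rectangles with a side parallel to a fixed diagonal, and leftover pieces of total relative area at most $\epsilon/(2n)$, with the following property. For a uniformly random point, let $\ell$ be the length of that side of its rectangle, with $\ell=0$ on leftover pieces. Then*
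$$\ell\le\sqrt2L,\qquad\mathbb E\,G(\ell)\ge G(a)+G(b).$$

*Proof.* Put $D=a^2+b^2$ and $t=(a^2-b^2)/D$. Since $|1/a-1/b|\le1/(4L)$, we have $|a-b|\le D/(8L)$. Using $(a+b)^2\le2D$ and $D\le2L^2$,
$$t^2\le\frac D{32L^2}\le\frac1{16}.$$

The chord through $(ax_1,bx_2)$ parallel to $(a,b)$ has length $\ell_0=\sqrt D\,(1-|x_1-x_2|)$. For a uniform point, $\ell_0/\sqrt D$ has density $2z$ on $[0,1]$. Thus
$$\mathbb E\,G(\ell_0)=\frac{D^3}4+\frac{D^4}{5L^2},\qquad G(a)+G(b)=\frac{D^3(1+3t^2)}4+\frac{D^4(1+6t^2+t^4)}{8L^2}.$$
The difference is at least
$$\frac{D^4}{L^2}\Big(\frac15-\frac{353}{2048}-\frac3{128}\Big)>0.$$

Cut the rectangle into thin strips parallel to the diagonal. From each strip, where possible, cut out the longest rectangle of full width by two perpendicular cuts. As the width tends to zero, each interior point eventually lies in such a rectangle, and $\ell\to\ell_0$. Since $\ell\le\sqrt D$, bounded convergence proves the lemma. ∎

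We now build the partition recursively. Each current piece is a rectangular box whose $n$ edge directions are labelled *unused*, *active* or *retired*. Initially all are unused. Apply the first applicable rule.

1. If an active edge is longer than $L$, stop. This is a *success*.
2. If two active edges lie in the same bin, apply Lemma 5 to the rectangle they span, extending the cuts along the other edges. In each new box, the edge parallel to the diagonal is active and the perpendicular one is retired. On leftover pieces, delete the two old edges from the active list and stop.
3. If there is an unused edge, make it active. Its length is $1$.
4. Otherwise stop.

Along any branch, rules 2 and 3 are each used at most $n$ times. The result is therefore a finite cut partition.

Follow the piece containing a uniformly random point of the cube. Let $H$ be the sum of $G$ over the lengths of the active edges, and let $N$ count the uses of rule 3. By Lemma 5 and $G(1)\ge1$, the process $H-N$ is a submartingale starting at $0$.

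By induction, all active edges except possibly the newest lie in distinct bins. The newest has length at most $\sqrt2L$. So at all times
$$H\le G(\sqrt2L)+\sum_{j\ge4}G(4L/j)\le24L^6+2L^6\sum_{j\ge4}(4/j)^6\le28L^6.$$
At termination, therefore, $\mathbb EN\le28L^6$.

Stopping by rule 4 requires $N=n$, which has probability at most $28L^6/n<\epsilon/2$. Stopping in a leftover piece has probability at most $n\cdot\epsilon/(2n)=\epsilon/2$. Hence success has probability at least $1-\epsilon$. ∎

## 6. Proof of Theorem B

Translating and dilating the source does not change $\|T_\mu-T_\nu\|_{L^2(\rho)}$. We may therefore take $\rho$ uniform on $[0,1]^n\times[0,1]^{n'}$, with variables $(x,z)$, where $n=\lfloor d/2\rfloor$ and $n'=\lceil d/2\rceil$.

As in [WW1, Proposition 7], we perturb the map in a thin layer along many facets of the cube. Here the layer is tilted separately over each cell of Theorem C. A long cell needs only a small change of slope, so the targets stay closer together.

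### The cells

Let $Q_1,\dots,Q_N$ be the partition of $[0,1]^n$ given by Theorem C with $\epsilon=1/2$, and put $L=\frac12(n/2)^{1/6}$. Call a cell *long* if it is a box with an edge longer than $L$.

For a long cell, let $w_i$ be the centred coordinate along that edge, divided by the edge length. Then $w_i$ is affine, $|\nabla w_i|\le1/L$, and $w_i$ is uniformly distributed on $[-\frac12,\frac12]$ over $Q_i$. For the other cells set $w_i=0$.

Let $h_{i,j}$ be the signed distance to the $j$-th hyperplane in the sequence of cuts leading to $Q_i$, taken positive on the interior of $Q_i$. Let $D$ be the maximal length of such a sequence. For $\lambda>1$ put
$$\ell_i=\sum_j\lambda^{D+1-j}h_{i,j}.$$
Considering the first cut that separates two cells, we see that
$$\ell_i(x)-\ell_{i'}(x)\to+\infty\quad\text{as }\lambda\to\infty,\qquad x\in\operatorname{int}Q_i,\ i'\ne i.\tag{19}$$

Let $p_i$ be the volume of the subset of $[0,1]^n$ on which $\ell_i$ is largest. By (19), $p_i\to|Q_i|>0$. Also by (19), for large $\lambda$ the slopes $\nabla\ell_i$ are distinct, and so are the slopes $\nabla(\ell_i+w_i)$.

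### The targets

For small $\varepsilon>0$ put $\sigma=1-(1-\varepsilon)^{n'}$, and define
$$\mu=\sum_ip_i\Big[(1-\sigma)\,\delta_{(\varepsilon\nabla\ell_i,\,0)}+\frac\sigma{n'}\sum_{j=1}^{n'}\delta_{(\varepsilon\nabla\ell_i,\,e_j)}\Big],$$
$$\nu=\sum_ip_i\Big[(1-\sigma)\,\delta_{(\varepsilon\nabla\ell_i,\,0)}+\frac\sigma{n'}\sum_{j=1}^{n'}\delta_{(\varepsilon\nabla(\ell_i+w_i),\,e_j)}\Big].$$
Matching corresponding atoms gives
$$W_2(\mu,\nu)\le\sqrt\sigma\,\varepsilon/L.\tag{20}$$

Put $\zeta(z)=\max_jz_j-1+\varepsilon$. A Brenier potential for $\mu$ is $\varepsilon\max_i\ell_i(x)+\zeta(z)_+$.

The potential for $\nu$ is a maximum of affine functions whose slopes are the atoms of $\nu$. By uniqueness, it is invariant under permutations of the $z_j$. So, up to a constant, it equals
$$\max\{\varepsilon A(x),\ \varepsilon B(x)+\zeta(z)\},\qquad A=\max_i(\ell_i+\alpha_i),\quad B=\max_i(\ell_i+w_i+\beta_i),$$
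for some $\alpha,\beta\in\mathbb R^N$ with $\alpha_1=0$.

Define
$$H_\varepsilon(t)=\sigma^{-1}\big|\{z\in[0,1]^{n'}:\zeta(z)+\varepsilon t>0\}\big|.$$
This function is nondecreasing, $H_\varepsilon(0)=1$, and $H_\varepsilon(t)\to(1+t)_+$ locally uniformly as $\varepsilon\to0$.

The $z$-component of $T_\nu$ is nonzero on a set of volume $\sigma$. Where exactly one of the two maps has a nonzero $z$-component, the maps differ by at least $1$. Hence
$$\int_{[0,1]^n}H_\varepsilon(B-A)\,dx=1,\qquad\|T_\mu-T_\nu\|_{L^2(\rho)}^2\ge\sigma\int_{[0,1]^n}|H_\varepsilon(B-A)-1|\,dx.\tag{21}$$

### Control of the intercepts

Fix a large $\lambda$. The set $U_i=\{x\in[0,1]^n:A=\ell_i+\alpha_i\}$ has volume at least $(1-\sigma)p_i$, because $U_i\times[0,1]^{n'}$ contains the cell sent to $(\varepsilon\nabla\ell_i,0)$. All the $U_i$ are thus nonempty, so $\alpha$ stays bounded as $\varepsilon\to0$.

For any limit point $\bar\alpha$, the cells of $\max_i(\ell_i+\bar\alpha_i)$ have volumes at least $p_i$, hence exactly $p_i$. Uniqueness of the Brenier potential and $\bar\alpha_1=0$ force $\bar\alpha=0$. Thus $\alpha\to0$ as $\varepsilon\to0$.

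Now let $\lambda\to\infty$ along a sequence. Choose $\varepsilon=\varepsilon(\lambda)\to0$ so fast that $\alpha\to0$ and $\varepsilon\max_i|\nabla\ell_i|\to0$. Then $\beta$ stays bounded:

- On $U_i$ we have $B-A\ge w_i+\beta_i-\alpha_i$, and $|U_i|$ is bounded below. The first identity in (21) therefore bounds $\beta_i$ from above.
- The atom $(\varepsilon\nabla(\ell_i+w_i),e_1)$ has positive mass. At a point of its cell, $-1\le B-A\le w_i+\beta_i-\alpha_i$. This bounds $\beta_i$ from below.

Pass to a subsequence along which $\beta\to\bar\beta$.

### The limit

By (19), $B-A\to w_i+\bar\beta_i$ on the interior of $Q_i$. We have $|(1+t)_+-1|\ge\min(1,|t|)$, and
$$\int_{-1/2}^{1/2}\min(1,|t+b|)\,dt\ge\tfrac14\qquad\text{for every }b\in\mathbb R.$$
So (21) and Fatou's lemma give
$$\liminf\ \sigma^{-1}\|T_\mu-T_\nu\|_{L^2(\rho)}^2\ge\frac14\sum_{Q_i\text{ long}}|Q_i|\ge\frac18.$$
Combining this with (20) and $\sigma/\varepsilon\to n'$,
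$$\liminf\frac{\|T_\mu-T_\nu\|_{L^2(\rho)}^3}{W_2(\mu,\nu)}\ge8^{-3/2}\,n'L.$$
The targets lie in a ball of radius $1+o(1)$ about the origin, so rescaling them into the unit ball does not change this bound. Finally, $n'\ge d/2$ and $n\ge d/3$, so
$$C_d^3\ge8^{-3/2}\cdot\frac d2\cdot\frac12\Big(\frac d6\Big)^{1/6}>\frac{d^{7/6}}{125}.\qquad∎$$
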